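\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OP}{\mathit{OP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{Products of Idempotent Orientation-preserving Mappings on a Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which orientation-preserving mappings of a finite chain are
products of idempotents of prescribed ranks. From this we obtain the
idempotent depth of every mapping, the greatest depth in each rank, and the
number of products of $k$ idempotents.
\end{abstract}

\maketitle

% ===============================================================
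\section{Introduction and preliminary concepts}
% ===============================================================

Our semigroup terminology is that of \cite{Howie95}. Throughout, $n\ge2$,
$X=\{1,2,\dots,n\}$, and $T_n$ is the monoid of all mappings of $X$ into
itself, written on the right. The \emph{rank} of $\alpha\in T_n$ is
$|X\alpha|$, its \emph{defect} is $n-|X\alpha|$, and $\alpha$ is
\emph{singular} if its defect is positive. The order-preserving mappings
form the submonoid $O_n$. A mapping $\alpha$ is
\emph{orientation-preserving} if some cyclic rotation of
$(1\alpha,\dots,n\alpha)$ is non-decreasing; these mappings form the monoid
$\OP_n$ of Catarino and Higgins \cite{CH} and McAlister \cite{McA}. We write
$E$ for the set of idempotents of $\OP_n$ and $E_s$ for the set of those of
defect $s$. Binomial coefficients are denoted by $C(n,q)$, the set of
integers from $u$ to $v$ by $[u,v]$, and $\max(u,0)$ by $u^+$.

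Catarino and Higgins proved that the products of idempotents in $\OP_n$ are
the identity and the singular mappings \cite[Theorem~4.19]{CH}, and they
counted the idempotents \cite[Theorem~2.10]{CH}. Generating sets of the
singular part of $\OP_n$ and of its ideals were studied later in \cite{ZXY}
and \cite{ZF}. The question of how many idempotents a given mapping needs
has been treated in other semigroups. For $T_n$, Iwahori \cite{Iwahori} and
Howie \cite{Howie80} found the least number of idempotents of defect one,
and Saito \cite{Saito} found the least number of arbitrary idempotents to
within one. The work closest to ours is that of Higgins \cite{H94}, who gave
algorithms for shortest factorizations in $O_n$, both into arbitrary
idempotents and into idempotents of defect one, with least upper bounds for
their lengths. Word lengths over the idempotents given by the arcs of a
digraph are investigated in \cite{CCGM}; the set $E_1$ corresponds to the
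undirected cycle. For matrices over a field, Botha \cite{Botha} described
the products of idempotents of prescribed ranks. We know of no earlier
result of any of these kinds for $\OP_n$.

Here we describe every product $E_{s_1}E_{s_2}\cdots E_{s_k}$. In Section~2
we lift mappings from $X$ to $\Z$ and attach to each lift of a mapping of
defect $d$ a list of positive integers $w_1,\dots,w_d$, its \emph{weights}.
The main result, proved in Section~3, is that a mapping of defect $d\ge1$
lies in $E_{s_1}\cdots E_{s_k}$ if and only if no $s_t$ exceeds $d$ and the
weights of one of its lifts satisfy
\begin{equation}\label{eq:G}
\sum_{i\in I}w_i\le\sum_{t=1}^k\min(|I|,s_t)
\qquad\text{for all }I\subseteq[1,d].
\end{equation}
The corresponding problem for $O_n$ is solved at the same time. In Section~4
we deduce a formula for the least number of idempotents, of any given
maximum defect, needed for each mapping. We find the exact worst case in
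each rank when the defects are unrestricted, and we show that the worst case
over all of $\OP_n$ is always $n(n-1)/2$. In Section~5 we calculate $|E^k|$
for all $n$ and $k$.

We begin with three lemmas on sequences. The first and third are forms of
familiar facts on conjugate shapes and tableaux, here on a cylinder (compare
\cite{GK}, \cite{McN}); we prove them in the form that we need.

Let $1\le r\le n-1$ and $d=n-r$. An \emph{$r$-sequence} is a strictly
increasing sequence of integers $x=(x_j)_{j\in\Z}$ with $x_{j+r}=x_j+n$ for
all $j$. Inequalities, maxima and minima of $r$-sequences are taken term by
term. Since $x_j-j$ is non-decreasing and grows by $d$ when $j$ grows by
$r$, we may define the \emph{dual} $x^*$ of $x$ by
\[
x^*_i=i+\max\{j : x_j-j<i\}\qquad(i\in\Z).
\]
The maximum equals $j$ just when $x_j<i+j<x_{j+1}$. Thus $x^*$ is a
$d$-sequence listing the integers that do not occur in $x$, and
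\begin{equation}\label{eq:dual}
x_j<i+j\iff x_i^*\ge i+j .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $x$ and $y$ be $r$-sequences.
\begin{enumerate}
\item[(a)] $x^{**}=x$, and $x\le y$ if and only if $x^*\ge y^*$. Hence
duality interchanges maxima and minima.
\item[(b)] If $y_j=x_{j+c}+e$ for all $j$, then $y^*_i=x^*_{i-c-e}+e$ for
all $i$.
\item[(c)] $\sum_{j=1}^r(y_j-x_j)^+=\sum_{i=1}^d(x^*_i-y^*_i)^+$.
\item[(d)] $y_j<x_{j+1}$ for all $j$ if and only if $x^*_i-y^*_i\le1$ for
all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:dual} determines $x^*$, and it says that exactly one of
$x_j$ and $x_i^*$ is at least $i+j$. This gives (a) and (b). It also shows
that
\[
\{(i,j) : x_j<i+j\le y_j\}=\{(i,j) : y^*_i<i+j\le x^*_i\}.
\]
This set is invariant under translation by $(d,r)$, and each side of (c)
counts its orbits. Finally, $x^*_i-y^*_i\ge2$ if and only if the set
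contains both $(i,j)$ and $(i,j+1)$ for some $j$, that is,
$x_{j+1}\le i+j\le y_j$ for some $j$. This proves (d).
\end{proof}

The next lemma is the theorem of Gale \cite{Gale} and Ryser \cite{Ryser}.
In this form it is the max-flow min-cut theorem for the network with
capacity $w_i$ into row $i$, capacity $1$ from each row to each column, and
capacity $s_t$ out of column $t$.

\begin{lemma}\label{lem:GR}
Let $w_1,\dots,w_d,s_1,\dots,s_k$ be non-negative integers. There is a
$d\times k$ matrix of zeros and ones whose $i$th row has sum $w_i$ and whose
$t$th column has sum at most $s_t$, for all $i$ and $t$, if and only if
\eqref{eq:G} holds. \qed
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $x\le y$ be $r$-sequences, and let $M$ be a $d\times k$ matrix of zeros
and ones with row sums $x^*_i-y^*_i$ and column sums $m_t$. Then there are
$r$-sequences $x=x^0\le x^1\le\cdots\le x^k=y$ such that, for $1\le t\le k$,
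\[
x^t_j<x^{t-1}_{j+1}\quad(j\in\Z),\qquad
\sum_{j=1}^r(x^t_j-x^{t-1}_j)=m_t .
\]
\end{lemma}

\begin{proof}
Read row numbers modulo $d$ and put
$u^t_i=x^*_i-i-(M_{i1}+\cdots+M_{it})$, so that $u^t_{i+d}=u^t_i+r$. Among
the matrices of zeros and ones with the given row and column sums, choose
$M$ to minimize
\[
Q=\sum_{t=0}^k\sum_{i=1}^d\Bigl(u^t_i-\frac{ir}{d}\Bigr)^2,
\]
in which the summand has period $d$ in $i$.

We claim that $u^t_i\le u^t_{i+1}$ for all $i$ and $t$. This is clear if
$d=1$, and also if $t=0$ or $t=k$. Suppose that it fails for some $i$. The
difference $u^t_{i+1}-u^t_i$ changes by at most one from each $t$ to the
next. So there are $t_0$ and $t_1\ge t_0+2$ at which it vanishes and between
which it is negative. Rows $i$ and $i+1$ have equal sums over the columns
$t_0+1,\dots,t_1$, so exchanging their entries in these columns preserves
all row and column sums. The effect of the exchange is to swap $u^t_i$ and
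$u^t_{i+1}$ for $t_0<t<t_1$. This lowers $Q$ by
$(2r/d)\sum_{t_0<t<t_1}(u^t_i-u^t_{i+1})>0$, a contradiction.

Therefore $(u^t_i+i)_{i\in\Z}$ is a $d$-sequence for each $t$. Let $x^t$ be
its dual, and apply parts (a), (c) and (d) of Lemma~\ref{lem:dual}.
\end{proof}

% ===============================================================
\section{Lifts and their weights}
% ===============================================================

Let $L_n$ be the monoid of all order-preserving mappings
$f\colon\Z\longrightarrow\Z$ such that $(v+n)f=vf+n$ for all $v$. Mappings
of this kind are a standard tool in the study of the cyclic category; see
\cite{Elmendorf}. Reduction modulo $n$ turns $f\in L_n$ into a mapping
$\bar f\in T_n$. We call $f$ a \emph{lift} of $\bar f$, and give it the same
rank and defect as $\bar f$. We write $f+mn$ for the mapping
$v\longmapsto vf+mn$.

\begin{lemma}\label{lem:lift}
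The mapping $f\longmapsto\bar f$ is a morphism of $L_n$ onto $\OP_n$. If
$\bar f$ is not constant, then its lifts are the mappings $f+mn$
$(m\in\Z)$. Every idempotent of $\OP_n$ has an idempotent lift.
\end{lemma}

\begin{proof}
Reduction is clearly a morphism, and $\bar f\in\OP_n$ because
$1f\le\cdots\le nf\le 1f+n$. By \cite[Theorem~2.6]{CH}, $\OP_n$ is generated
by $O_n$ and the cycle $(12\cdots n)$. The cycle lifts to $v\longmapsto v+1$,
and each member of $O_n$ has a lift that agrees with it on $X$. So the
morphism is onto.

The differences $(v+1)f-vf$ are non-negative and sum to $n$ over a period.
If $\bar f$ is not constant then none of them equals $n$, so they are
determined by $\bar f$. This proves the second statement.

A non-constant idempotent has a lift $e$ with a fixed point. Then $e^2$ is a
lift of the same mapping and fixes the same point, so $e^2=e$. The constant
mapping with value $v$ has the idempotent lift sending $[v,v+n-1]$ to $v$.
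\end{proof}

The kernel classes of a member of $L_n$ are finite intervals. An idempotent
of $L_n$ collapses each of its classes onto a point of that class, and its
defect is the number of points that it moves in a period.

Let $f\in L_n$ have rank $r$ and defect $d\ge1$. List its range as an
$r$-sequence $y$, and write $y_jf^{-1}=[p_j,q_j]$. Then $p$ and $q$ are
$r$-sequences and $q_j=p_{j+1}-1$. Put
\[
b=p^*,\qquad h=y^* .
\]
Thus $b$ lists the integers $v$ with $(v-1)f=vf$, and $h$ lists the integers
outside the range of $f$. By Lemma~\ref{lem:dual}(b), $q^*_i=b_i-1$. We now
define
\[
\delta_i=b_i-h_i,\qquad w_i=\max(\delta_i,\,1-\delta_i).
\]
These have period $d$ in $i$, and $w_1,\dots,w_d$ are the \emph{weights} of
$f$. In other words,
\begin{equation}\label{eq:w}
w_i=p^*_i-y^*_i\ \text{ if }\delta_i\ge1,\qquad
w_i=y^*_i-q^*_i\ \text{ if }\delta_i\le0 .
\end{equation}
Renumbering $y$ shifts the subscripts of $b$ and $h$ by the same amount, so
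it only rotates the list of weights. The lift $f+n$ has the same kernel as
$f$, and sends $p_j$ to $y_{j+r}$. With Lemma~\ref{lem:dual} this gives:

\begin{lemma}\label{lem:pairs}
The members of $L_n$ of defect $d\ge1$ correspond bijectively to the pairs
$(b,h)$ of $d$-sequences, taken up to a simultaneous shift of subscripts. If
$f$ corresponds to $(b,h)$, then $f+n$ corresponds to
$\bigl((b_i),(h_{i-r})\bigr)$. \qed
\end{lemma}

In particular each $\delta_i$ increases strictly on passing from $f$ to
$f+n$.

\begin{remark}
The weights can be read directly from a non-constant singular
$\alpha\in\OP_n$. Let $p_1<\cdots<p_r$ be the points $v\in X$ with
$(v-1)\alpha\ne v\alpha$, where $0\alpha$ means $n\alpha$, and let
$b_1<\cdots<b_d$ be the other points of $X$. Let $y_1<\cdots<y_r$ be the
range and $h_1<\cdots<h_d$ its complement, and extend $h$ by
$h_{i+d}=h_i+n$. The integers $c$ such that $p_j\alpha=y_{j+c}$ for all $j$
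(subscripts modulo $r$) form one residue class modulo $r$. They correspond
to the lifts of $\alpha$, and the lift belonging to $c$ has
$\delta_i=b_i-h_{i-c}$.

For example, the mapping of \cite[Section~4]{CH} with images $(3,4,5,2,3,3)$
has $(b_1,b_2)=(h_1,h_2)=(1,6)$ and $c\equiv2\pmod4$. The choices $c=2$ and
$c=-2$ give the weights $(6,6)$ and $(7,7)$, and all other choices give
larger weights.
\end{remark}

% ===============================================================
\section{Products of idempotents in \texorpdfstring{$\OP_n$}{OPn}}
% ===============================================================

In the three lemmas below, $f\in L_n$ has defect $d\ge1$ and rank $r$, and
the notation of Section~2 is in force.

\begin{lemma}\label{lem:nec}
If $f=e_1\cdots e_k$, where $e_t\in L_n$ is an idempotent of defect $s_t$,
then \eqref{eq:G} holds.
\end{lemma}

\begin{proof}
For $0\le t\le k$ put $x^t_j=p_je_1\cdots e_t$ and
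$z^t_j=q_je_1\cdots e_t$. Since $x^k=z^k=y$ is strictly increasing, all the
$x^t$ and $z^t$ are $r$-sequences.

The points $x^{t-1}_j$ and $x^t_j$ lie in one kernel class of $e_t$, and
different $j$ give different classes. As the classes are intervals,
$x^t_j<x^{t-1}_{j+1}$. By Lemma~\ref{lem:dual}(d), each term of the dual
therefore falls by at most one on passing from $x^{t-1}$ to $x^t$. By
Lemma~\ref{lem:dual}(c), the number of $i\in[1,d]$ for which it falls is
$\sum_{j=1}^r(x^t_j-x^{t-1}_j)^+$. The intervals $[x^{t-1}_j,x^t_j-1]$ are
disjoint and consist of points $v$ with $ve_t>v$. So this number is at most
the number of such points in a period.

In the same way, each term of the dual rises by at most one on passing from
$z^{t-1}$ to $z^t$, and the number of $i\in[1,d]$ for which it rises is at
most the number of points $v$ in a period with $ve_t<v$.

Put $M_{it}=1$ if $\delta_i\ge1$ and $(x^t)^*_i<(x^{t-1})^*_i$, or if
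$\delta_i\le0$ and $(z^t)^*_i>(z^{t-1})^*_i$. Put $M_{it}=0$ otherwise.
Column $t$ of $M$ has sum at most $s_t$. As $t$ runs from $0$ to $k$,
$(x^t)^*_i$ goes from $p^*_i$ to $y^*_i$ and $(z^t)^*_i$ goes from $q^*_i$
to $y^*_i$. Hence row $i$ has sum at least $w_i$, by \eqref{eq:w}. Column
$t$ contributes at most $\min(|I|,s_t)$ to the rows in $I$, and \eqref{eq:G}
follows.
\end{proof}

\begin{lemma}\label{lem:suf}
If non-negative integers $s_1,\dots,s_k$ satisfy \eqref{eq:G}, then
$f=e_1\cdots e_k$, where $e_t\in L_n$ is an idempotent of defect at most
$s_t$. If $Xf\subseteq X$, we may take $Xe_t\subseteq X$ for all $t$.
\end{lemma}

\begin{proof}
Take a matrix $M$ as in Lemma~\ref{lem:GR}. Write $M=M'+M''$, where $M'$
keeps the rows with $\delta_i\ge1$ and $M''$ keeps those with
$\delta_i\le0$, the remaining rows being zero. By \eqref{eq:w} and
Lemma~\ref{lem:dual}(a), the row sums of $M'$ are $p^*_i-\max(p,y)^*_i$ and
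those of $M''$ are $\min(q,y)^*_i-q^*_i$. Apply Lemma~\ref{lem:chain} to
$M'$, and to $M''$ with its columns reversed. We obtain $r$-sequences
\[
p=x^0\le\cdots\le x^k=\max(p,y),\qquad q=z^0\ge\cdots\ge z^k=\min(q,y)
\]
such that $x^t_j<x^{t-1}_{j+1}$, $z^{t-1}_j<z^t_{j+1}$, and
\begin{equation}\label{eq:cost}
\sum_{j=1}^r(x^t_j-x^{t-1}_j)+\sum_{j=1}^r(z^{t-1}_j-z^t_j)\le s_t .
\end{equation}
Define
\[
R^t_j=[x^{t-1}_j,x^t_j]\subseteq[p_j,y_j]\ \text{ when }p_j\le y_j,\qquad
S^t_j=[z^t_j,z^{t-1}_j]\subseteq[y_j,q_j]\ \text{ when }y_j\le q_j .
\]
For fixed $t$ the $R^t_j$ are pairwise disjoint, and so are the $S^t_j$.
Since $f$ preserves order,
\begin{equation}\label{eq:RS}
v\le x^t_j\le y_j\le vf\quad(v\in R^t_j),\qquad
vf\le y_l\le z^t_l\le v\quad(v\in S^t_l).
\end{equation}
So a point common to $R^t_j$ and $S^t_l$ equals both $x^t_j$ and $z^t_l$. We
may therefore define $e_t$ to send each $R^t_j$ to $x^t_j$, to send each
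$S^t_j$ to $z^t_j$, and to fix all other points. This mapping collapses
disjoint intervals, each onto one of its own points, and commutes with
translation by $n$. Hence it is an idempotent of $L_n$, and its defect is at
most $s_t$ by \eqref{eq:cost}.

Let $v\in[p_j,q_j]$ with $v\le y_j$. We show by induction on $t$ that
\[
ve_1\cdots e_t=\max(v,x^t_j).
\]
This holds for $t=0$. Let $t\ge1$. If $v\le x^t_j$, then
$\max(v,x^{t-1}_j)$ lies in $R^t_j$ and is sent by $e_t$ to $x^t_j$. If
$v>x^t_j$, we must show that $ve_t=v$. Now $v$ lies in no $R^t_l$, since
$x^t_l\le x^t_j<v$ for $l\le j$, while $x^{t-1}_l\ge p_l>v$ for $l>j$. If
$v\in S^t_l$, then $v\le y_j=vf$ and \eqref{eq:RS} give $v=z^t_l$. So
$ve_t=v$, and the induction is complete. Taking $t=k$ we obtain
$ve_1\cdots e_k=y_j=vf$. For $v\in[p_j,q_j]$ with $v\ge y_j$, the same
argument with the order reversed gives $ve_1\cdots e_t=\min(v,z^t_j)$, and
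again $ve_1\cdots e_k=vf$. Thus $f=e_1\cdots e_k$.

If $Xf\subseteq X$, then $p_j$, $q_j$ and $y_j$ lie in a single translate
$X+mn$. That translate contains $R^t_j$ and $S^t_j$, so $Xe_t\subseteq X$.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $f=geg'$ in $L_n$, where $e$ is an idempotent of defect $s<d$. Then
$f=ge'g'$ for some idempotent $e'\in L_n$ of defect $s+1$. If $e$ and $g'$
map $X$ into $X$, we may take $Xe'\subseteq X$.
\end{lemma}

\begin{proof}
The rank of $e$ is at least $2$. Suppose first that some point $u$ of the
range of $e$ is not in the range of $ge$, and let $u'$ be a neighbour of $u$
in the range of $e$. If there is no such $u$, then $g'$ maps the range of
$e$ onto that of $f$, which has smaller rank. In that case choose neighbours
$u,u'$ in the range of $e$ with $ug'=u'g'$.

In both cases $u\not\equiv u'\pmod n$. Define $ve'=u'+mn$ whenever
$ve=u+mn$ $(m\in\Z)$, and $ve'=ve$ otherwise. Then $e'$ is an idempotent of
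$L_n$ of defect $s+1$. In the first case $ge'=ge$, and in the second
$e'g'=eg'$.

For the last statement we need only choose $u$ and $u'$ in the same
translate $X+mn$. This is possible in the first case because $e$ has rank at
least $2$, and it is automatic in the second.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in\OP_n$ have defect $d\ge1$, and let $s_1,\dots,s_k$ be
non-negative integers.
\begin{enumerate}
\item[(a)] $\alpha\in E_{s_1}E_{s_2}\cdots E_{s_k}$ if and only if
$s_t\le d$ for all $t$ and the weights of some lift of $\alpha$ satisfy
\[
\sum_{i\in I}w_i\le\sum_{t=1}^k\min(|I|,s_t)
\qquad\text{for all }I\subseteq[1,d].
\]
\item[(b)] Suppose that $\alpha\in O_n$. Then $\alpha$ is a product of
idempotents of $O_n$ of defects $s_1,\dots,s_k$, in that order, if and only
if $s_t\le d$ for all $t$ and these inequalities hold for the lift that
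agrees with $\alpha$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
No factor of a product has greater defect than the product. Given a
factorization of $\alpha$ into idempotents, take an idempotent lift of each
factor; in case (b) take the lifts that agree with the factors on $X$. Their
product is a lift of $\alpha$, and in case (b) it agrees with $\alpha$ on
$X$. Lemma~\ref{lem:nec} now gives the inequalities.

Conversely, factorize the lift by Lemma~\ref{lem:suf}, raise the defect of
the $t$th factor to $s_t$ by repeated use of Lemma~\ref{lem:pad}, and reduce
modulo $n$.
\end{proof}

For any lift the inequalities hold when all $s_t=1$ and $k=\sum w_i$, so
Theorem~\ref{thm:main} contains \cite[Theorem~4.19]{CH}. They are also
symmetric in the $s_t$, and a product of idempotents is a permutation only
if every factor is the identity. Hence:

\begin{corollary}
$E_sE_t=E_tE_s$ for all $s$ and $t$. \qed
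\end{corollary}

\begin{remark}
In the monoid $P_n$ of mappings that preserve or reverse orientation, every
square lies in $\OP_n$ \cite[Corollary~5.2]{CH}. So $P_n$ has the same
idempotents as $\OP_n$, and our results describe its products of idempotents
as well.
\end{remark}

% ===============================================================
\section{The depth of \texorpdfstring{$\OP_n$}{OPn}}
% ===============================================================

For singular $\alpha\in\OP_n$ and $s\ge1$, let $\ell_s(\alpha)$ be the least
number of idempotents of $\OP_n$ of defect at most $s$ whose product is
$\alpha$. The \emph{depth} of $\alpha$ is
$\ell(\alpha)=\ell_{n-1}(\alpha)$.

\begin{theorem}\label{thm:length}
For every singular $\alpha\in\OP_n$ and every $s\ge1$,
\[
\ell_s(\alpha)=\min\ \max\Bigl\{w_1,\dots,w_d,
\Bigl\lceil\frac{w_1+\cdots+w_d}{s}\Bigr\rceil\Bigr\},
\]
the minimum being over the lifts of $\alpha$. In particular
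$\ell(\alpha)=\min\max_iw_i$ and $\ell_1(\alpha)=\min\sum_iw_i$.
\end{theorem}

\begin{proof}
The right side of \eqref{eq:G} is non-decreasing in each $s_t$. So by
Theorem~\ref{thm:main}, $\alpha$ is a product of $k$ idempotents of defect
at most $s$ if and only if some lift satisfies \eqref{eq:G} with every $s_t$
equal to $\min(s,d)$. This says that
$\sum_{i\in I}w_i\le k\min(|I|,s)$ for all $I$, which holds if and only if
$w_i\le k$ for all $i$ and $\sum_iw_i\le ks$.
\end{proof}

By Theorem~\ref{thm:main}(b), the same formula, applied to the single lift
that agrees with $\alpha$ on $X$, gives the lengths in $O_n$. The cases
$s=1$ and $s=n-1$ of that problem are the ones treated in \cite{H94}. The
example in Section~2 has $\ell=6$ and $\ell_1=12$.

If $x$ is a $d$-sequence, then $x_i-i$ is non-decreasing and grows by $r$
when $i$ grows by $d$. Consequently, for all integers $i$ and $l$,
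\begin{equation}\label{eq:gap}
l+r\lfloor l/d\rfloor\le x_{i+l}-x_i\le l+r\lceil l/d\rceil .
\end{equation}

\begin{theorem}\label{thm:rank}
For $1\le r\le n-1$, the greatest depth of a member of $\OP_n$ of rank $r$
is
\[
r+\Bigl\lceil\frac r2\Bigl\lceil\frac{r-1}{n-r}\Bigr\rceil\Bigr\rceil .
\]
\end{theorem}

\begin{proof}
Constant mappings are idempotent, so let $r\ge2$. Put $d=n-r$ and
$W=r\bigl(2+\lceil(r-1)/d\rceil\bigr)$. The stated value is
$\lceil W/2\rceil$. It is therefore enough to show, for $k\ge1$, that some
mapping of rank $r$ has depth greater than $k$ if and only if $2k+1\le W$.

Call a lift \emph{low} if some $\delta_i\le-k$, and \emph{high} if some
$\delta_i\ge k+1$. By Theorem~\ref{thm:length}, $\ell(\alpha)>k$ if and only
if every lift of $\alpha$ is low or high. The lifts are the mappings $f+mn$,
and each $\delta_i$ increases strictly with $m$. So $\ell(\alpha)>k$ if and
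only if $\alpha$ has a low lift $f$ such that $f+n$ is high.

Suppose that $f$ is such a lift. By Lemma~\ref{lem:pairs} there are $i$ and
$l$ with $b_i-h_i\le-k$ and $b_{i+l}-h_{i+l-r}\ge k+1$. Then \eqref{eq:gap}
gives
\[
2k+1\le(b_{i+l}-b_i)-(h_{i+l-r}-h_i)
\le r\Bigl(1+\Bigl\lceil\frac ld\Bigr\rceil
+\Bigl\lceil\frac{r-l}d\Bigr\rceil\Bigr).
\]
The last expression has period $d$ in $l$, and for $1\le l\le d$ it is at
most $W$.

Conversely, let $2k+1\le W$, and let $f$ correspond to the $d$-sequences
\[
b_i=i+r\lceil i/d\rceil,\qquad h_i=k+i+r\lfloor i/d\rfloor .
\]
Then $b_0-h_0=-k$ and $b_1-h_{1-r}=W-k\ge k+1$. So $f$ is low and $f+n$ is
high, as required.
\end{proof}

The worst case over all ranks does not depend on which defects are allowed.

\begin{theorem}\label{thm:global}
For every $s\ge1$, the greatest value of $\ell_s(\alpha)$ over the singular
members $\alpha$ of $\OP_n$ is $n(n-1)/2$.
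\end{theorem}

\begin{proof}
We have $\ell\le\ell_s\le\ell_1$, and Theorem~\ref{thm:rank} with $r=n-1$
provides a mapping of depth $n(n-1)/2$. It remains to bound
$\ell_1(\alpha)$ when $\alpha$ has rank $r$ and defect $d\ge1$.

By \eqref{eq:gap} with $0<l<d$, any two of the $\delta_i$ of a lift differ
by at most $r$. Suppose that some lift has both a positive $\delta_i$ and a
non-positive one. Then all its $\delta_i$ lie in $[1-r,r]$, so all its
weights are at most $r$, and
\[
\ell_1(\alpha)\le rd\le n^2/4\le n(n-1)/2 .
\]
Otherwise there is a lift $f$ with all $\delta_i\le0$ such that $f+n$ has
all $\delta_i\ge1$. The weights of $f$ and $f+n$ together sum to
\[
\sum_{i=1}^d(1-b_i+h_i)+\sum_{i=1}^d(b_i-h_{i-r})=d+rn\le n(n-1)+1 .
\]
Since $n(n-1)$ is even, one of these two lifts has total weight at most
$n(n-1)/2$.
\end{proof}

% ===============================================================
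\section{The number of products of \texorpdfstring{$k$}{k} idempotents}
% ===============================================================

Fix $k\ge1$. Call $f\in L_n$ \emph{bounded} if it has positive defect and
$1-k\le\delta_i\le k$ for all $i$. By Theorem~\ref{thm:length}, $E^k$
consists of the identity and the mappings that have a bounded lift. We first
count the bounded lifts, by the transfer-matrix method
\cite[Section~4.7]{Stanley}, and then correct for repetitions. Square
brackets around a monomial denote the extraction of its coefficient.

\begin{lemma}\label{lem:bounded}
The number of bounded members of $L_n$ is
\[
\sum_{j=1}^{k+1}\Bigl(2\cos\frac{j\pi}{2k+3}\Bigr)^{2n}-2k-1 .
\]
\end{lemma}

\begin{proof}
Let $c_d$ be the number of those of defect $d$. A mapping of defect $d$
corresponds to exactly $d$ pairs $(b,h)$ with $h_0\in X$, and adding a
constant to both $b$ and $h$ leaves the $\delta_i$ unchanged. So $dc_d/n$ is
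the number of pairs with $h_0=0$ and all $\delta_i\in[1-k,k]$. Such a pair
is specified by $\delta_0,\dots,\delta_{d-1}$ and the positive increments
$\beta=b_{i+1}-b_i$ and $\gamma=h_{i+1}-h_i$ $(0\le i<d)$. These satisfy
$\beta-\gamma=\delta_{i+1}-\delta_i$, where $\delta_d=\delta_0$, and their
total is $2n$. Accordingly, let $T$ be the matrix indexed by $[1-k,k]$ with
\[
T_{uv}=\sum_{\substack{\beta,\gamma\ge1\\ \beta-\gamma=v-u}}
\xi^{\beta+\gamma}=\frac{\xi^{2+|u-v|}}{1-\xi^2}.
\]
Then $c_d=(n/d)[\xi^{2n}]\tr T^d$ for $1\le d\le n-1$. The same expression
equals $2k$ for $d=n$ and vanishes for $d>n$. Hence
\[
\sum_{d=1}^{n-1}c_d+2k=-n[\xi^{2n}]\log\det(I-T).
\]

Let $J$ be the tridiagonal matrix of order $2k$ with diagonal
$(1,1+\xi^2,\dots,1+\xi^2,1)$ and with $-\xi$ on both adjacent diagonals.
Direct calculation gives $JT=\xi^2I$ and $\det J=1-\xi^2$, so that
$\det(I-T)=\det(J-\xi^2I)/(1-\xi^2)$. Let $A$ be the adjacency matrix of the
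path on $2k+2$ vertices. Using the two corner entries of $I-\xi A$ to clear
their rows and columns shows that $\det(I-\xi A)=\det(J-\xi^2I)$. The
eigenvalues of $A$ are $\pm2\cos(j\pi/(2k+3))$ for $1\le j\le k+1$.
Therefore
\[
\det(I-T)=\frac1{1-\xi^2}\prod_{j=1}^{k+1}
\Bigl(1-4\xi^2\cos^2\frac{j\pi}{2k+3}\Bigr),
\]
and the result follows on taking logarithms.
\end{proof}

For $2\le r\le n-1$, let $N_r$ be the number of $f\in L_n$ of rank $r$ such
that $f$ and $f+n$ are both bounded. We evaluate $N_r$ by expanding a
determinant over cycles on a torus, as is customary in dimer problems. We
use the fact that a non-contractible simple closed curve on a torus has a
primitive homology class, and that disjoint curves of this kind have the
same class up to sign \cite[Chapter~2]{Rolfsen}.

\begin{lemma}\label{lem:N}
Let $2\le r\le n-1$ and $d=n-r$. If $rn>(2k-1)d$, and in particular if
$r\ge2k-1$, then $N_r=0$. Otherwise let $\Lambda$ be the lattice generated
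by $(r,d)$ and $\omega=(2k+1-r,\,r-2)$, which has index
$V=(2k-1)d-(r-2)n>0$ in $\Z^2$. Then
\[
N_r=\frac{2n}{V}\,[\xi^{2r}\zeta^{2d}]\,
\exp\Bigl(-V\sum\frac{C(u+v,u)}{u+v}\,\xi^u\zeta^v\Bigr),
\]
the sum being over the non-zero $(u,v)\in\Lambda$ with $u,v\ge0$.
\end{lemma}

\begin{proof}
Put $g_i=b_i+k-1$. By Lemma~\ref{lem:pairs}, $f$ and $f+n$ are both bounded
if and only if
\begin{equation}\label{eq:both}
h_i\le g_i\le h_{i-r}+2k-1\qquad(i\in\Z).
\end{equation}
Summing over a period gives $rn\le(2k-1)d$, which proves the first
statement. Assume now that this inequality holds.

For a $d$-sequence $x$, let $\pi(x)$ be the lattice path whose vertex on the
line $u+v=m$ has second coordinate $\max\{i : x_i\le m\}$, for each
$m\in\Z$. This identifies the $d$-sequences with the two-way infinite paths
with steps $(1,0)$ and $(0,1)$ that are invariant under translation by
$(r,d)$. We compare paths by their second coordinates on the lines $u+v=m$.
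Put $\pi=\pi(h)$ and $\pi'=\pi(g)+(1,-1)$. Then \eqref{eq:both} says that
$\pi'$ lies strictly below $\pi$ and strictly above $\pi+\omega$. Let
$\mathcal P$ be the set of all such pairs $(\pi,\pi')$. A simultaneous shift
of subscripts translates both paths by a multiple of $(1,-1)$, so $N_r$ is
the number of orbits of $\langle(1,-1)\rangle$ on $\mathcal P$.

The group $G=\Z^2/\Z(r,d)$ acts on $\mathcal P$ by translation. Its infinite
cyclic subgroups $\langle(1,-1)\rangle$ and $\langle\omega\rangle$ have
indices $n$ and $V$, and they act freely because neither generator is
parallel to $(r,d)$. So stabilizers are finite, and a $G$-orbit with
stabilizer of order $\sigma$ splits into $n/\sigma$ orbits of the first
subgroup and $V/\sigma$ orbits of the second. Hence $\langle\omega\rangle$
has $VN_r/n$ orbits on $\mathcal P$.

Let $\Gamma$ be the digraph on $\Z^2/\Lambda$ with two arcs from each
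vertex, in the directions $(1,0)$ and $(0,1)$, labelled $\xi$ and $\zeta$
respectively. It is embedded in the torus $\mathbb R^2/\Lambda$. A pair in
$\mathcal P$ projects to an ordered pair of disjoint directed cycles of
$\Gamma$, each of displacement $(r,d)$. Conversely, given two such cycles,
the first lifts to a family of disjoint paths $\pi+l\omega$ $(l\in\Z)$, and
the second has exactly one lift between $\pi$ and $\pi+\omega$. Thus the
number of unordered pairs of such cycles is $VN_r/2n$.

Now consider any family of disjoint directed cycles of $\Gamma$ with total
displacement $(2r,2d)$. Their displacements are non-zero and have
non-negative coordinates, so they all equal the same primitive element of
$\Lambda$. Since $(r,d)$ is primitive in $\Lambda$, the family consists of
two cycles of displacement $(r,d)$. Let $B$ be the labelled adjacency matrix
of $\Gamma$. The determinant $\det(I-B)$ is the sum, over all families of
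disjoint directed cycles, of the product of their labels with sign
$(-1)^{\text{number of cycles}}$. It follows that
\[
VN_r/2n=[\xi^{2r}\zeta^{2d}]\det(I-B).
\]
Finally, $\det(I-B)=\exp\bigl(-\sum_{m\ge1}\tr B^m/m\bigr)$, and counting
closed walks gives $\tr B^m=V\sum C(m,u)\xi^u\zeta^v$, summed over
$(u,v)\in\Lambda$ with $u,v\ge0$ and $u+v=m$.
\end{proof}

\begin{theorem}\label{thm:count}
For all $n\ge2$ and $k\ge1$,
\[
|E^k|=\sum_{j=1}^{k+1}\Bigl(2\cos\frac{j\pi}{2k+3}\Bigr)^{2n}
-2k-(2k-1)n(n-1)-\sum_{r=2}^{\min(n-1,\,2k-2)}N_r ,
\]
where $N_r$ is given by Lemma~\ref{lem:N}. For fixed $k$ the last sum is
$O(n^{4k-4})$, so that
\[
|E^k|\sim\Bigl(2\cos\frac{\pi}{2k+3}\Bigr)^{2n}\qquad(n\to\infty).
\]
\end{theorem}

\begin{proof}
The bounded lifts of a non-constant singular mapping in $E^k$ form a run
$f,f+n,\dots,f+mn$ of at most $2k$ terms, and this run contributes $m$ to
$N_r$. So for $r\ge2$ the number of bounded lifts of rank $r$ exceeds the
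number of members of $E^k$ of rank $r$ by exactly $N_r$.

A member of $L_n$ of rank $1$ is determined by $y_0\in X$ and $p_0\in\Z$.
Here $d=n-1$, and the definition of the dual gives
\[
\delta_i=\Bigl\lceil\frac{i-p_0}d\Bigr\rceil
-\Bigl\lceil\frac{i-y_0}d\Bigr\rceil .
\]
As $i$ varies, the values taken are the floor and the ceiling of
$(y_0-p_0)/d$. The lift is therefore bounded if and only if
$(1-k)d\le y_0-p_0\le kd$. So the $n$ constant mappings have
$n\bigl((2k-1)(n-1)+1\bigr)$ bounded lifts, an excess of $(2k-1)n(n-1)$.

The formula follows from Lemma~\ref{lem:bounded} on subtracting these
excesses and adding one for the identity. For $r\ge2$ there are $rC(n,r)^2$
members of $\OP_n$ of rank $r$ \cite[Theorem~3.3]{CH}. Hence
$N_r\le2krC(n,r)^2$, which gives the estimate.
\end{proof}

\begin{remark}
For $k=1$ the trigonometric sum is $F_{2n-1}+F_{2n+1}$, where $F_m$ is the
$m$th Fibonacci number, and Theorem~\ref{thm:count} becomes
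\cite[Theorem~2.10]{CH}. For $k=2$ only $N_2$ occurs. In that case
Lemma~\ref{lem:dual} turns \eqref{eq:both} into
$p_{j-1}+1\le y_j\le p_j-2$. The four gaps $y_j-p_{j-1}$ and $p_j-y_j$
$(j=1,2)$ sum to $n$ and can be chosen in $C(n-3,3)$ ways. There are $n$
choices of $y_1\in X$, and each $f$ arises twice. Thus, for $n\ge3$,
\[
|E^2|=\sum_{j=1}^{3}\Bigl(2\cos\frac{j\pi}{7}\Bigr)^{2n}
-4-3n(n-1)-\frac n2\,C(n-3,3).
\]
\end{remark}

% ===============================================================
\begin{thebibliography}{99}

\bibitem{Botha} J.~D.~Botha, \emph{Idempotent factorization of matrices},
Linear and Multilinear Algebra \textbf{40} (1996), 365--371.

\bibitem{CCGM} P.~J.~Cameron, A.~Castillo-Ramirez, M.~Gadouleau and
J.~D.~Mitchell, \emph{Lengths of words in transformation semigroups
generated by digraphs}, J. Algebraic Combin. \textbf{45} (2017), 149--170.

\bibitem{CH} P.~M.~Catarino and P.~M.~Higgins, \emph{The monoid of
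orientation-preserving mappings on a chain}, Semigroup Forum \textbf{58}
(1999), 190--206; arXiv:2611.20987.

\bibitem{Elmendorf} A.~D.~Elmendorf, \emph{A simple formula for cyclic
duality}, Proc. Amer. Math. Soc. \textbf{118} (1993), 709--711.

\bibitem{Gale} D.~Gale, \emph{A theorem on flows in networks}, Pacific J.
Math. \textbf{7} (1957), 1073--1082.

\bibitem{GK} I.~M.~Gessel and C.~Krattenthaler, \emph{Cylindric partitions},
Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem{H94} P.~M.~Higgins, \emph{Idempotent depth in semigroups of
order-preserving mappings}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124}
(1994), 1045--1058.

\bibitem{Howie80} J.~M.~Howie, \emph{Products of idempotents in finite full
transformation semigroups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{86}
(1980), 243--254.

\bibitem{Howie95} J.~M.~Howie, \emph{Fundamentals of Semigroup Theory},
Oxford University Press, 1995.

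\bibitem{Iwahori} N.~Iwahori, \emph{A length formula in a semigroup of
mappings}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977),
255--260.

\bibitem{McA} D.~B.~McAlister, \emph{Semigroups generated by a group and an
idempotent}, Comm. Algebra \textbf{26} (1998), 515--547.

\bibitem{McN} P.~McNamara, \emph{Cylindric skew Schur functions}, Adv. Math.
\textbf{205} (2006), 275--312.

\bibitem{Rolfsen} D.~Rolfsen, \emph{Knots and Links}, Publish or Perish,
1976.

\bibitem{Ryser} H.~J.~Ryser, \emph{Combinatorial properties of matrices of
zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\bibitem{Saito} T.~Saito, \emph{Products of idempotents in finite full
transformation semigroups}, Semigroup Forum \textbf{39} (1989), 295--309.

\bibitem{Stanley} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~1,
2nd ed., Cambridge University Press, 2012.

\bibitem{ZF} P.~Zhao and V.~H.~Fernandes, \emph{The ranks of ideals in
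various transformation monoids}, Comm. Algebra \textbf{43} (2015), 674--692.

\bibitem{ZXY} P.~Zhao, B.~Xu and M.~Yang, \emph{Locally maximal
idempotent-generated subsemigroups of singular orientation-preserving
transformation semigroups}, Semigroup Forum \textbf{77} (2008), 187--195.

\end{thebibliography}

\end{document}
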